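\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathfrak B}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\M}{\mathfrak M}
\newcommand{\RR}{\mathbf R}
\newcommand{\Sc}{\mathcal S}
\newcommand{\I}{\mathcal I}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

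\begin{document}

\title[Queer Howe duality with coefficients]
{Howe Duality for Queer Lie Superalgebras with Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the $(q(m),q(n))$ Howe duality of Cheng and Wang to queer Lie
superalgebras with coefficients in a superalgebra $R$, acting on
$S^k(\C^{mn|mn}\ot R)$. For $R$ finitely generated and supercommutative, the
two actions generate mutual centralizers if and only if $m=n$, or
$k<\binom{\min(m,n)+2}{2}$, or $R$ has no nonzero finite-dimensional nilpotent
ideal. For a finite-dimensional algebra $R$, they do so for all $m,n,k$ if and
only if $R$ is hereditary. In both cases we list the irreducible quotients and
show that each has multiplicity one. We also prove the duality, in every
characteristic other than two, for all $R$ which are torsion-free over a
polynomial ring in one even variable.

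\vspace{.3cm}

\noindent{\bf Mathematics Subject Classification (2020)}: 17B10, 17B65, 16G20.

\vspace{.3cm}

\noindent{\bf Key words:} queer Lie superalgebra, current superalgebra, Howe
duality, Schur--Sergeev duality, hereditary algebra.
\end{abstract}

\maketitle

\section{Introduction}

The queer Lie superalgebras $q(m)$ and $q(n)$ have commuting actions on the
symmetric algebra of $\C^{mn|mn}$. Cheng and Wang \cite{CW}, and independently
Sergeev \cite{Se2}, proved that this module is multiplicity-free, with one
summand for each strict partition of length at most $\min(m,n)$. In particular
the two actions generate mutual centralizers in each degree. The duality has
since been quantized \cite{ChW}, and its highest weight vectors have been
studied in \cite{BCWW}.

In this paper we determine how far the duality extends when the matrix entries
are taken from a larger superalgebra. Recall that $q(m)$ consists of the
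$m\times m$ matrices over the Clifford superalgebra $C$ on one generator. Any
superalgebra containing $C$ has the form $A=C\ot R$, and we write $q(m,R)$ for
the Lie superalgebra of $m\times m$ matrices over $A$. For supercommutative $R$
this is the map superalgebra $q(m)\ot R$. The pair $(q(m,R),q(n,R))$ acts on
$S^k(\C^{mn|mn}\ot R)$, which in general is not completely reducible. We say
that \emph{Howe duality holds in degree $k$} if the two actions generate mutual
centralizers.

The closest earlier work is that of Davidson, Kujawa, Muth and Zhu \cite{DKMZ},
who consider matrices over an arbitrary superalgebra $A$. They show that Howe
duality is equivalent to a Schur--Weyl duality for wreath products of $A$. They
prove both, with a multiplicity-free decomposition, when $A$ is
finite-dimensional and semisimple, and they ask for exactly which $A$ the
duality holds. For general $A$, Schur--Weyl duality is known when the rank is
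large compared with the degree \cite{EK,GK}. In type $A$, Howe and Schur--Weyl
theorems for current algebras were obtained in \cite{FKM}, and the double
centralizer property for affine Hecke algebras is treated in \cite{FH}.

We answer the question of \cite{DKMZ} for $A=C\ot R$ and two classes of
coefficients (Theorem~\ref{main}). If $R$ is finitely generated and
supercommutative, then Howe duality holds in degree $k$ \emph{if and only if}
\[
m=n,\qquad\text{or}\qquad k<\binom{\min(m,n)+2}{2},
\]
or $R$ has no nonzero finite-dimensional nilpotent ideal. Thus it holds in all
ranks and degrees over the coordinate ring of every affine variety, the case of
a point being that of \cite{CW}. If $R$ is a finite-dimensional algebra, then
Howe duality holds in all ranks and degrees \emph{if and only if} $R$ is
hereditary.

The multiplicity-free decomposition extends in two ways. For both classes of
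coefficients, the irreducible quotients of $S^k(\C^{mn|mn}\ot R)$ occur once each
and are indexed by families of strict partitions (Theorem~\ref{quotients}). Over
a connected variety of positive dimension, the space is also a
multiplicity-free sum of indecomposable $q(m,R)\times q(n)$-modules, and the
restriction $l(\la)\le m$ on the partitions disappears
(Corollary~\ref{decomposition}).

Finally, the duality holds for every associative superalgebra $R$ which is
torsion-free over a polynomial ring in one even, not necessarily central,
variable (Theorem~\ref{torsionfree}). Examples are Weyl algebras, free algebras,
and the coefficients of the twisted current superalgebra of \cite{N}. This
theorem is valid for Schur superalgebras in every characteristic other than two.

Two of our arguments adapt known ideas. Theorem~\ref{torsionfree} is a relative
of Auslander's theorem on skew group rings \cite{A}. Its proof uses Galois
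coordinates in the sense of \cite{CHR}, constructed in the same way as in the
work of Gaddis, Kirkman, Moore and Won \cite{GKMW} on skew polynomial rings. For
hereditary algebras we extend a covariant from an orbit to its closure, as in
the proof of Vust's theorem \cite{KP}.

The paper has three further sections. Section~\ref{prelim} collects what we need
about tensor powers and the Sergeev superalgebra. Section~\ref{sergeev} studies
the Schur--Sergeev duality with coefficients. In Section~\ref{howe} we prove the
results on Howe duality and draw some consequences.

\section{Tensor powers and the Sergeev superalgebra}\label{prelim}

The ground field is $\C$, except in Lemma~\ref{galois} and
Theorem~\ref{torsionfree}. Superalgebras are associative and unital, and an
\emph{algebra} is a purely even superalgebra. The parity of $u$ is $p(u)$.
Tensor products and the action of $S_k$ on tensor powers obey the sign rule. We
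put $\Gamma^kU=(U^{\ot k})^{S_k}$, and identify it with $S^k(U)$ in
characteristic zero. If $a$ lies in a superalgebra $D$, then $a_i\in D^{\ot k}$
denotes $a$ placed in the $i$th factor. In characteristic zero the elements
$\sum_ia_i$ generate $\Gamma^kD$, as one sees by induction on the number of
tensor factors different from $1$.

A left action and a right action commute in the ordinary sense, so $\Hom$ and
$\End$ will normally consist of all linear maps commuting with an action in the
ordinary sense. Replacing a homogeneous map $\phi$ by
$u\mapsto(-1)^{p(\phi)p(u)}\phi(u)$ turns commuting maps into supercommuting
ones. We call this the \emph{super convention}, and use it when operators have
to be tensored or traced.

Let $C=\C\oplus\C c$ with $c$ odd and $c^2=1$. For a nonzero superalgebra $R$
and integers $m,n,k\ge1$ put
\[
A=C\ot R,\quad Y=\Mat_{m\times n}(A)=\C^{mn|mn}\ot R,\quad
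\Sc_m=\Gamma^k\Mat_m(A).
\]
The Lie superalgebras $q(m,R)=\Mat_m(A)$ and $q(n,R)$ act on $Y$ by left and
right multiplication. Their enveloping algebras act on $\Gamma^kY$ through
surjections onto the Schur superalgebras $\Sc_m$ and $\Sc_n$. Transposition,
together with $c\mapsto\sqrt{-1}\,c$, exchanges $(m,n,R)$ with
$(n,m,R^{\rm op})$, where $R^{\rm op}$ is the opposite superalgebra. For $R=\C$
it converts the right action into the left action of $q(n)$ used in \cite{CW}.

The Sergeev superalgebra $\B_k=C^{\ot k}\rtimes S_k$ is semisimple. Its
irreducible supermodules $T_k^\la$ are indexed by the strict partitions $\la$ of
$k$. Let $U_m^\la$ be the irreducible $q(m)$-module of highest weight $\la$, let
$l(\la)$ be the length of $\la$, and let $\delta(\la)\in\{0,1\}$ be the parity
of $l(\la)$. As usual, the factor $2^{-\delta(\la)}$ below selects one
irreducible summand of a tensor product.

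\begin{thm}[Sergeev \cite{Se1}, Cheng--Wang \cite{CW}]\label{classical}
With $\la$ running over strict partitions of $k$, one has
\begin{align*}
(C^m)^{\ot k}&\cong\bigoplus_{l(\la)\le m}2^{-\delta(\la)}U_m^\la\ot T_k^\la,\\
S^k(\C^{mn|mn})&\cong\bigoplus_{l(\la)\le\min(m,n)}
2^{-\delta(\la)}U_m^\la\ot U_n^\la .
\end{align*}
\end{thm}

We use two more standard facts (see \cite{CW2,Kl}). The simple superalgebra
$\B^\la\subset\B_k$ corresponding to $\la$ has dimension
$2^{2k-l(\la)}g_\la^2$, where $g_\la$ counts the standard shifted tableaux of
shape $\la$. The restriction of $T^\la_k$ to $\B_{k-1}$ contains $T^\mu_{k-1}$
exactly when $\mu$ is obtained from $\la$ by removing a box.

Put $\kappa(m)=\binom{m+2}2$, the size of the staircase $(m+1,m,\dots,1)$. By
Theorem~\ref{classical}, $\B_k$ acts faithfully on $(C^m)^{\ot k}$ for
$k<\kappa(m)$. For $k=\kappa(m)$ the annihilator is $\ep\B_k$, where $\ep$ is
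the even central idempotent of the staircase.

Let $\C^k$ be the permutation module, with its standard basis $w_i$ and bilinear
form $\langle\,,\rangle$. Let $\h\subset\C^k$ consist of the vectors with sum
zero. If $N$ is a $\B_k$-module, so is $\C^k\ot N$, with $S_k$ acting diagonally
and the $c_i$ acting on $N$. For an operator $\psi$ on $\C^k\ot N$ or on
$\h\ot N$, define operators on $N$ by
\[
\psi_{u',u}(v)=(\langle u',\cdot\rangle\ot1)\,\psi(u\ot v).
\]

\begin{lem}\label{staircase}
Let $k=\kappa(m)$ and $N=\ep\B_k$. Then $\ep$ annihilates $\h\ot N$. Moreover,
there is a nonzero $\psi\in\End_{\B_k}(\h\ot N)$ with
$\psi_{u',u}=-\psi_{u,u'}$ for all $u,u'\in\h$.
\end{lem}

\begin{proof}
The only strict partition obtained by removing a box from the staircase $\la$ is
$\mu=(m+1,\dots,2)$. So $g_\mu=g_\la$, and the simple superalgebras
$\B^\mu\ot C$ and $\B^\la$ have the same dimension. Multiplication by $\ep$ is a
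nonzero homomorphism from the first to the second, hence is bijective. Thus
$\B'=\B_{k-1}\ot C$ and $\B_k$ have the same image in $\End(N)$. Since
$\C^k\ot N\cong\B_k\ot_{\B'}N$, we get
\[
\Hom_{\B_k}(\C^k\ot N,N)=\End_{\B'}(N)=\End_{\B_k}(N).
\]
The first claim follows, because $\C^k\ot N=(w\ot N)\oplus(\h\ot N)$ with
$w=\sum w_i$.

The elements $t_{ij}=(c_i-c_j)(i\;j)$ are invertible, anticommute with every
$c_l$, and satisfy $t_{ji}=-t_{ij}$ and
$\sigma t_{ij}\sigma^{-1}=t_{\sigma i,\sigma j}$. Let $\Pi$ be the parity
operator on $N$. Then $\psi(w_j\ot v)=\sum_{i\ne j}w_i\ot t_{ij}\Pi v$ is a
nonzero $\B_k$-endomorphism of $\C^k\ot N$ with $\psi_{u',u}=-\psi_{u,u'}$. It
commutes with $\ep$, so it preserves both summands. It vanishes on $w\ot N$
since $\psi_{w,w}=0$. Hence it is nonzero on $\h\ot N$.
\end{proof}

The next lemma plays the role of Cramer's rule.

\begin{lem}\label{cramer}
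Let $0\to U'\to U\xrightarrow{\pi}U''\to0$ be an exact sequence of
finite-dimensional right $C$-supermodules, with a commuting action of a Lie
superalgebra $\mathfrak g$.
\begin{enumerate}
\item[(a)] For some $j\ge0$ there is an even $\mathfrak g$-map
$U\ot U^{\ot j}\to U'\ot U''^{\ot j}$ whose restriction to $U'\ot U^{\ot j}$ is
$1\ot\theta\pi^{\ot j}$, with $0\ne\theta\in\End(U''^{\ot j})$.
\item[(b)] For some $j\ge0$ there is an even $\mathfrak g$-map
$U''\ot U'^{\ot j}\to U\ot U^{\ot j}$ whose composite with $\pi\ot1$ is
$1\ot\theta$, with $0\ne\theta\in\End(U'^{\ot j})$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $d$ be the $C$-rank of $U''$ in (a), and of $U'$ in (b). Put
$j+1=\kappa(d)$ and let $\ep\in\B_{j+1}$ be the staircase idempotent. Consider
the sum of the terms of $\ep$ whose permutation fixes $1$. It is even and
commutes with $c_1$, so it equals $1\ot\theta$ for an even $\theta\in\B_j$. The
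coefficient of the identity in $\ep$ is $\dim\ep\B_{j+1}/\dim\B_{j+1}\neq0$.
Hence $\theta\ne0$, and $\theta$ acts nontrivially on $(C^d)^{\ot j}$.

In (a), $\ep$ annihilates $U''^{\ot(j+1)}$, and we take
$(1\ot\pi^{\ot j})\circ\ep$. In (b), $\ep$ annihilates $U'^{\ot(j+1)}$, and we
take the map induced by its restriction to $U\ot U'^{\ot j}$. The terms of $\ep$
which move the first factor contribute zero to the restriction in (a) and to the
composite in (b).
\end{proof}

Let $H=A^{\ot k}\rtimes S_k$. If $V$ is a finitely generated projective right
$A$-supermodule, then $V^{\ot k}$ is a finitely generated projective right
$H$-module, with endomorphism algebra $\Sc(V)=\Gamma^k\End_A(V)$. So
\[
F=V^{\ot k}\ot_H-
\]
is an exact functor from $H$-modules to $\Sc(V)$-modules. We say that $F$ is
\emph{full on $Q$} if $\End_H(Q)\to\End_{\Sc(V)}(FQ)$ is onto. It is then full
on the category $\add Q$ of summands of finite direct sums of copies of $Q$. We
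say that \emph{Sergeev duality holds for $V$ in degree $k$} if $F$ is full on
$H$, that is, if every $\Sc(V)$-endomorphism of $V^{\ot k}$ comes from $H$. This
is so when $R$ is a finite-dimensional semisimple algebra, since $H$ is then
semisimple.

Put $V_m=A^m$ and $Q_n=\Hom_H(V_n^{\ot k},H)$, and write $F_m$ for the functor
attached to $V_m$. Then $F_mQ_n=\Gamma^kY$ and
$\End_H(Q_n)$ is $\Sc_n$ acting on the right. Hence the statement
\begin{equation}\label{half}
\text{the centralizer of $\Sc_m$ on $\Gamma^kY$ is the image of $\Sc_n$}
\end{equation}
says that $F_m$ is full on $Q_n$. The following is a degreewise form of the
equivalence between the two dualities found in \cite{CW,DKMZ}.

\begin{lem}\label{equivalence}
Statement \eqref{half} holds if $n\le m$, if $k<\kappa(m)$, or if Sergeev
duality holds for $V_m$ in degree $k$. If $k<\kappa(n)$, then $H\in\add Q_n$,
so that \eqref{half} implies Sergeev duality for $V_m$ in degree $k$.
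\end{lem}

\begin{proof}
We have $V_n^{\ot k}=(C^n)^{\ot k}\ot_{\B_k}H$. For $k<\kappa(n)$ the module
$(C^n)^{\ot k}$ over the semisimple algebra $\B_k$ is faithful, and so
$H\in\add Q_n$. Always $Q_n\in\add H$. Finally, $F_m$ is full on $Q_m$ because
$F_mQ_m=\Sc_m$, and $Q_n\in\add Q_m$ if $n\le m$ or $k<\kappa(m)$.
\end{proof}

We end this section with partial traces, using the super convention. Let $U$ be
either a finite-dimensional right $A$-supermodule or the right
$\Mat_n(A)$-module $Y$. Write $\rho(b)u=(-1)^{p(b)p(u)}ub$. Let $\I_k$ be the
span of the operators $\sigma\circ(\rho(b^1)\ot\cdots\ot\rho(b^k))$ on
$U^{\ot k}$, with $\sigma\in S_k$.

Decompose $U=\bigoplus U_\beta$ as follows. In the first case there is a single
summand. In the second, $U_\beta=\Mat_{m\times n}(C)\ot\beta$, with $\beta$
running over a homogeneous basis of $R$. For an operator $\Phi$ on
$U^{\ot k}\ot U$, let $\tr\Phi$ be the sum over $\beta$ of the partial
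supertraces, over $U_\beta$, of the diagonal blocks of $\Phi$. This operator on
$U^{\ot k}$ is defined whenever the sum is finite on each vector. With
$s=(k\;\,k+1)$ we have the usual identities
\begin{equation}\label{traces}
\begin{gathered}
\tr\big((\phi\ot1)\Phi(\phi'\ot1)\big)=\phi\,(\tr\Phi)\,\phi',\qquad \tr s=1,\\
\tr\big(s(\phi\ot1)s\big)=(\tr\phi)\ot1,
\end{gathered}
\end{equation}
the left side being defined whenever the right side is. The operator
$\tr(1\ot\rho(b))$ is a scalar. For $U=Y$ it is zero, since $\Mat_n(\C)$ acts in
the same way on the even and odd parts of $\Mat_{m\times n}(C)$. Every spanning
element of $\I_{k+1}$ has the form $(\phi\ot1)(1\ot\rho(b))$ or
$(\phi\ot1)s(\phi'\ot1)$ with $\phi,\phi'\in\I_k$. Therefore
\begin{equation}\label{traceI}
\tr\I_{k+1}\subset\I_k .
\end{equation}
On operators of finite rank $\tr$ is the natural contraction, so it is defined
and $\mathfrak{gl}(U)$-equivariant.

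\section{The Schur--Sergeev duality with coefficients}\label{sergeev}

We begin with the main obstruction, which serves both classes of coefficients.

\begin{prop}\label{obstruction}
Let $\m\subset R$ be a graded ideal of codimension one such that $\m\ne\m^2$ and
$\m z=0$ for some $0\ne z\in R$. Assume one of the following.
\begin{enumerate}
\item[(I)] $R$ is finitely generated and supercommutative, $V=V_m$ and $e=1$.
\item[(II)] $R$ is a finite-dimensional algebra, $V$ is finitely generated
projective with $V/V\m\cong C^m$, and $e\notin\m$ is an idempotent such that a
power of $\m$ annihilates $Re$.
\end{enumerate}
Then for $k=\kappa(m)$ there is an $\Sc(V)$-endomorphism of $V^{\ot k}$ of finite
rank which does not come from $H$.
\end{prop}

\begin{proof}
Suppose that there is none. Note that $k\ge3$. Put $\RR=R^{\ot k}$ and
$E=\m/\m^2$. Let $\M$ be the kernel of $\RR\to(R/\m)^{\ot k}=\C$, so that
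$\M/\M^2=\C^k\ot E$. For $j=1,2$ let $Z_j\subset R$ and $\ZZ_j\subset\RR$
consist of the elements annihilated on the left by $\m^j$ and $\M^j$. These
spaces are finite-dimensional, and
\begin{equation}\label{socles}
\ZZ_1=Z_1^{\ot k},\qquad
\ZZ_2=\sum_{i=1}^kZ_1^{\ot(i-1)}\ot Z_2\ot Z_1^{\ot(k-i)} .
\end{equation}
Indeed, the conditions $\m_i^2y=0$ put $y$ in $Z_2^{\ot k}$. For $i\ne j$, the
condition $\m_i\m_jy=0$ says that $y$ vanishes when the factors $i$ and $j$ are
both reduced modulo $Z_1$.

For $u\in\h$ and $r\in R$ put $u(r)=\sum u_ir_i$. Let $\Delta\subset\M$ be the
left ideal of $\RR$ generated by these elements. Its image in $\M/\M^2$ is
$\h\ot E$. Modulo $\Delta$, every element of $\RR$ is congruent to some $r_1$,
so $S_k$ acts trivially on $\RR/\Delta$. The ideal $\Delta$ is two-sided. This
is clear in case (I). In case (II) we have
$(rr')_1\equiv r'_2r_1\equiv(r'r)_2\equiv(r'r)_1$, so that
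$[u(r),r'_j]=u_j[r,r']_j\in\Delta$.

Let $D$ be an $\RR$-supermodule with a compatible action of $S_k$, and let $N$
be a $\B_k$-module. Then $D\ot N$ is an $H$-module: $\RR$ acts on $D$, the group
$S_k$ acts diagonally, and $c_i(d\ot v)=(-1)^{p(d)}d\ot c_iv$. The map
$h\ot d\mapsto h(d\ot1)$ is an isomorphism
\begin{equation}\label{tensoridentity}
H\ot_\RR D\cong D\ot\B_k .
\end{equation}

\smallskip
\emph{Step 1: a lifting property.}
Let $N=\ep\B_k$ and put
\[
P=\RR e^{\ot k}\ot N,\qquad K=\Delta e^{\ot k}\ot N\subset P .
\]
The module $P$ is a summand of $H$, and $\ep$ acts as $1$ on $P/K$. The module
$K$ is generated by the span $K_0$ of the vectors $u(r)e^{\ot k}\ot v$. By
Lemma~\ref{staircase}, $\ep K_0=0$.

For an $H$-module $X$ we have
\begin{equation}\label{null}
FX=0\iff\ep\text{ acts as }1\text{ on }X,
\end{equation}
provided, in case (II), that a power of $\M$ annihilates $X$. Indeed,
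$FX=(C^m)^{\ot k}\ot_{\B_k}X$ for every $X$ in case (I), and for $\M X=0$ in
case (II), and $F$ is exact. In particular \eqref{null} applies to all
subquotients of $P$.

Let $X\subset H$ be a left ideal with $FX=0$, and let $f:K\to H/X$ be a
homomorphism of finite rank. We claim that there is a homomorphism $g:P\to H$
such that $g|_K\equiv f$ modulo $X$. Since $FK=FP$ and $FH=F(H/X)$, we may view
$Ff$ as a map $FP\to FH$ of finite rank. By our assumption it equals $Fg$ for
some $g$. Then $F$ annihilates the image of $f-g:K\to H/X$, so $\ep$ acts as $1$
on that image. Hence $f-g$ vanishes on $K_0$, and therefore on $K$.

\smallskip
\emph{Step 2: if $y\in\RR$ is annihilated by $\Delta$ and by a power of $\M$,
then $y\in\ZZ_1$.}
Otherwise there is a homogeneous $y\in\ZZ_2\setminus\ZZ_1$ with $\Delta y=0$.
Write $y=\sum y^i$ according to \eqref{socles}, with $p(y^i)=p(y)$. For $r\in\m$
put $\zeta(r)=r_1y$. Then $\zeta\ne0$, and
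\[
r_iy^i=\zeta(r),\qquad r_jy^i=0\quad(j\ne i).
\]
So $D=\bigoplus_i\C y^i\oplus\zeta(\m)$ is a left ideal of $\RR$. Give $D$ a new
action of $S_k$, which permutes the $y^i$ and is trivial on $\zeta(\m)$. The
displayed relations show that it is compatible with the action of $\RR$. By
\eqref{tensoridentity}, $D\ot N$ embeds in $H\ot_\RR D\subset H$. Its submodule
$X=\zeta(\m)\ot N$ satisfies $FX=0$. Identifying $y^i$ with $w_i$, we have
$D\ot N=(\C^k\ot N)\oplus X$ over $\B_k$, with $\C^k$ in parity $p(y)$.

Choose a homogeneous $x\in\m$ with $\zeta(x)\ne0$. Then $x\notin\m^2$, so there
is a homogeneous linear form on $E$ taking the value $1$ at $x$. It gives a map
$\partial:\Delta\to\h\ot E\to\h$. For any $\psi\in\End_{\B_k}(\h\ot N)$, the map
\[
f=\psi\circ(\partial\ot\Pi^{p(x)+p(y)}):\ K\longrightarrow
\h\ot N\subset(D\ot N)/X
\]
is a homomorphism of $H$-modules. Let $g$ be given by Step 1. As $\ep K_0=0$, the
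space $g(K_0)$ has no component in $X$. Hence, with $v'=\Pi^{p(x)+p(y)}v$,
\[
g\big(u(x)e^{\ot k}\ot v\big)=\psi(u\ot v'),
\]
and multiplication by $u'(x)$ gives
\[
g\big(u'(x)u(x)e^{\ot k}\ot v\big)=\zeta(x)\ot\psi_{u',u}(v').
\]
But $u'(x)u(x)=(-1)^{p(x)}u(x)u'(x)$. So
$\psi_{u',u}=(-1)^{p(x)}\psi_{u,u'}$ for every $\psi$. For odd $x$ this fails
when $\psi$ is the identity. For even $x$ it fails for the operator in
Lemma~\ref{staircase}.

\smallskip
\emph{Step 3: multiplication gives an isomorphism of $S_k$-modules}
\begin{equation}\label{impossible}
\ZZ_2/\ZZ_1\cong\Hom_\C(\h\ot E,\ZZ_1).
\end{equation}
Injectivity follows from Step 2. Let $\gamma:\h\ot E\to\ZZ_1$ be linear, and
view it as an $\RR$-linear map $\Delta\to\RR$ vanishing on $\Delta\cap\M^2$. For
any $H$-module $L$, taking the coefficient of $1\in\B_k$ gives an isomorphism
$\Hom_H(L,H)\cong\Hom_\RR(L,\RR)$. Its inverse sends $\eta$ to
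$l\mapsto\sum_bb^{-1}\eta(bl)$, where $b$ runs over the monomial basis of $\B_k$.
So it preserves finite rank. Apply Step 1, with $X=0$, to the tensor product of
$\gamma$ with a nonzero linear form on $N$. We obtain $y\in e^{\ot k}\RR$ such
that
\[
ay=\gamma(a)\qquad(a\in\Delta).
\]

We may assume that a power of $\M$ annihilates $y$. In case (II) this is
automatic. In case (I), let $U_i\subset R$ be the smallest graded subspace with
$y\in R^{\ot(i-1)}\ot U_i\ot R^{\ot(k-i)}$. Since $r_iy\equiv r_jy$ modulo
$\ZZ_1$, we have $rU_i\subset U_i+Z_1$ for all $r$. Thus $\RR y$ is
finite-dimensional, and we replace $y$ by its $\M$-primary component.

Now $\Delta\M y=\gamma(\Delta\M)=0$. By Step 2, $\M y\subset\ZZ_1$. So
$y\in\ZZ_2$, which proves \eqref{impossible}.

\smallskip
\emph{Step 4: characters.}
Let $a=\dim Z_1$, $b=\dim Z_2/Z_1$ and $d=\dim E$. A $3$-cycle has trace $a$ on
$Z_1^{\ot3}$. Taking the traces of the identity and of a $3$-cycle in
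\eqref{impossible}, and using \eqref{socles}, we find
\[
kba^{k-1}=(k-1)da^k,\qquad (k-3)ba^{k-3}=(k-4)da^{k-2}.
\]
As $a>0$, these read $kb=(k-1)da$ and $(k-3)b=(k-4)da$. Subtracting gives
$b=da$, and then $da=0$. This contradicts $\m\ne\m^2$.
\end{proof}

In the rest of this section $R$ is a finite-dimensional algebra and we use the
super convention. Until Theorem~\ref{hereditary} we assume that $R$ is basic,
with a complete set of primitive orthogonal idempotents $e_j$, and that
\begin{equation}\label{generator}
V=\bigoplus_j(e_jA)^{m_j},\qquad m_j\ge1 .
\end{equation}

\begin{prop}\label{quiver}
If $R$ is hereditary, then Sergeev duality holds for $V$ in every degree.
\end{prop}

\begin{proof}
The algebra $R$ is the path algebra of a quiver without oriented cycles. An
arrow $a:i\to j$ acts on $V$ by a map $x^0_a=\rho(a):Ve_i\to Ve_j$. The
$C$-ranks $d_j$ of the $Ve_j$ satisfy $d_j=m_j+\sum_{a:i\to j}d_i$. Put
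\[
\mathcal X=\bigoplus_{a:i\to j}\Hom_C(Ve_i,Ve_j),\quad
\mathfrak l=\prod_j\End_C(Ve_j),\quad \OO=S(\mathcal X^*).
\]
For a supercommutative superalgebra $\Lambda$, let $G(\Lambda)$ be the group of
even units of $\Lambda\ot\mathfrak l$. It acts by conjugation on
$\Lambda\ot\mathcal X$ and on $\Lambda\ot\End(V^{\ot k})$.

Let $\phi$ be a homogeneous operator supercommuting with $\Sc(V)$. If
$g\in G(\Lambda)$ fixes $x^0=(x_a^0)$, then $g\in\Lambda\ot\End_A(V)$. So
$g^{\ot k}\in\Lambda\ot\Sc(V)$, and $g$ fixes $\phi$. In other words,
\begin{equation}\label{depends}
g\cdot\phi\ \text{ depends only on }\ g\cdot x^0 .
\end{equation}

Let $x\in(\OO\ot\mathcal X)_{\bar0}$ be the generic point. The components $x_a$
with target $j$ form a matrix of size $d_j\times(d_j-m_j)$. Modulo the odd
coordinates, it is a generic matrix in commuting variables. Choose a maximal
minor of the latter for each $j$, and let $f$ be the product of these minors.
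Over $\OO_f$, each of our matrices becomes invertible after adjoining the $m_j$
standard columns indexed by the omitted rows. Define $g_f\in G(\OO_f)$ one
vertex at a time, by requiring that $g_fx_a^0=x_ag_f$ and that the $m_j$
generators of $V$ at $j$ go to the adjoined columns. Then $g_f\cdot x^0=x$.

By \eqref{depends}, the elements $g_f\cdot\phi\in\OO_f\ot\End(V^{\ot k})$ agree
on overlaps. Since all $m_j\ge1$, the polynomials $f$ have no common factor. As
$\OO$ is free over the polynomial ring in the even coordinates, these elements
come from a single $\Phi\in\OO\ot\End(V^{\ot k})$. Some $f$ is nonzero at $x^0$,
so $\Phi(x^0)=\phi$ by \eqref{depends}. If $h\in G(\Lambda)$ is congruent to $1$
modulo nilpotents, then $f(h\cdot x)$ is a unit of $\Lambda\ot\OO_f$, and
\eqref{depends} gives $\Phi(h\cdot x)=h\cdot\Phi(x)$. Thus $\Phi$ is
$\mathfrak l$-invariant.

Polarizing the homogeneous components of $\Phi$ gives $\mathfrak l$-invariant
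maps $\mathcal X^{\ot l}\to\End(V^{\ot k})$. Each $\Hom_C(Ve_i,Ve_j)$ is a direct
summand of the $\mathfrak l$-module $\End(V)$, which is self-dual by the
supertrace form. Hence $\phi=\Phi(x^0)$ is a sum of iterated partial traces
\[
\tr^l\big(\Psi\circ(1\ot x^0_{a_1}\ot\cdots\ot x^0_{a_l})\big),
\]
where $\Psi$ is an $\mathfrak l$-invariant operator on $V^{\ot(k+l)}$. Sergeev
duality over the semisimple algebra $\bigoplus\C e_j$ shows that
$\Psi\in\I_{k+l}$. So $\phi\in\I_k$ by \eqref{traceI}.
\end{proof}

For the converse, put $\mathfrak g=\End_A(V)$ and $V_X=V\ot_RX$ for a
finite-dimensional left $R$-module $X$. This is an exact and faithful functor to
$\mathfrak g$-modules with a commuting action of $C$. Suppose that Sergeev
duality holds for $V$ in all degrees, and that $P_i,P_i'$ are projective. Then
every $\mathfrak g$-map
\[
V_{P_1}\ot\cdots\ot V_{P_k}\longrightarrow V_{P'_1}\ot\cdots\ot V_{P'_k}
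\]
is \emph{standard}: it is a linear combination of permutations composed with
products of the $\rho(c)_i$ and with tensor products of maps induced by
$R$-homomorphisms.

\begin{lem}\label{ext}
Suppose that Sergeev duality holds for $V$ in all degrees. If $X$ is a left
ideal of $R$ and $L$ is a simple module with $\Hom_R(X,L)=0$, then
$\Ext^1_R(X,L)=0$.
\end{lem}

\begin{proof}
Let $e$ be the idempotent of $L$ and $I=R(1-e)R$. Choose surjections $P\to X$
and $P'\to I$ with $P,P'\in\add R(1-e)$, and let $\Omega$ be the kernel of the
first. The module $L$ embeds in $R/I$. So if $\Ext_R^1(X,L)\ne0$, there is a
nonzero map $\eta:\Omega\to R/I$. Form the composite
\begin{align*}
V_P\ot V_P^{\ot i}\ot V_{P'}^{\ot j}
&\longrightarrow V_\Omega\ot V_X^{\ot i}\ot V_I^{\ot j}\\
&\longrightarrow V_{R/I}\ot V_X^{\ot i}\ot V_I^{\ot j}
\longrightarrow V\ot V^{\ot i}\ot V^{\ot j}.
\end{align*}
The first arrow comes from Lemma~\ref{cramer}(a) for $V_P\to V_X$, the second
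from $\eta$, and the third from Lemma~\ref{cramer}(b) for $V\to V_{R/I}$. By
that lemma the composite remains nonzero after projecting the first factor to
$V_{R/I}$. This projection annihilates every standard map, because
$\Hom_R(R(1-e),R/I)=0$. We have a contradiction.
\end{proof}

\begin{lem}\label{descent}
Suppose that Sergeev duality holds for $V$ in all degrees, and that $Re=\C e$
for some $e=e_j$. Then $eR$ is a two-sided ideal, and Sergeev duality holds in
all degrees for $V/VeR$ over $R/eR$.
\end{lem}

\begin{proof}
We have $ReR=eR$, and as a left module this is a sum of copies of the projective
module $Re$. Put $V'=VeR=V_{eR}$, which is the summand $(eA)^{m_j}$ of $V$. Then
$V''=V/V'$ has the form \eqref{generator} over $R/eR$. Let $\phi$ be a
homogeneous operator on $V''^{\ot k}$ supercommuting with $\Sc(V'')$. Consider
the $\mathfrak g$-map
\[
V^{\ot k}\ot V'^{\ot ik}\to V''^{\ot k}\ot V'^{\ot ik}
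\xrightarrow{\ \phi\ot1\ }V''^{\ot k}\ot V'^{\ot ik}\to V^{\ot k}\ot V^{\ot ik},
\]
whose last arrow is made of $k$ copies of the map in Lemma~\ref{cramer}(b). It
is standard. Project the first $k$ factors to $V''$. Since every homomorphism
$eR\to R$ has image in $eR$, only permutations preserving the first $k$
positions survive. It follows that $\phi\ot\theta^{\ot k}$ lies in
$\I_k\ot\Hom_\C(V'^{\ot ik},V^{\ot ik})$, where $\I_k$ is formed for $V''$. As
$\theta\ne0$, we get $\phi\in\I_k$.
\end{proof}

\begin{thm}\label{hereditary}
Let $R$ be any finite-dimensional algebra and $m\ge1$. Then Sergeev duality
holds for $V_m$ in all degrees if and only if $R$ is hereditary.
\end{thm}

\begin{proof}
Choose an idempotent $f$ with $RfR=R$ and $fRf$ basic. Then
$\add Hf^{\ot k}=\add H$, and $V_m$ and $V_mf$ have the same endomorphisms. So
we may replace $(R,V_m)$ by $(fRf,V_mf)$, and it suffices to prove the statement
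for basic $R$ and $V$ as in \eqref{generator}. One direction is
Proposition~\ref{quiver}. We prove the other by induction on the number of
simple modules.

Let $L$ be a minimal left ideal, $e$ its idempotent and $\m$ its annihilator. By
Lemma~\ref{ext}, $\Ext^1_R(L,L')=0$ for every simple $L'\not\cong L$. Thus all
composition factors of $Re$ are isomorphic to $L$. Case (II) of
Proposition~\ref{obstruction} now forces $\m=\m^2$, that is,
$\Ext^1_R(L,L)=0$. Hence $L$ is projective and $Re=\C e$. By
Lemma~\ref{descent} and induction, $R/eR$ is hereditary or zero. It follows that
the quiver of $R$ has no oriented cycles.

Suppose that $R$ is not hereditary. Then it has an indecomposable nonprojective
left ideal $X$. Let $P_1\to P_0\to X\to0$ be a minimal projective presentation.
By Lemma~\ref{ext}, every indecomposable summand of $P_1$ is isomorphic to a
summand of $P_0$. As there are no oriented cycles, some indecomposable summand
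$P$ of $P_0$ receives no nonzero noninvertible map from an indecomposable
summand of $P_0$. By minimality, the component $P_1\to P$ is zero. So $P$ is a
summand of $X$, a contradiction.
\end{proof}

\section{The $(q(m,R),q(n,R))$ Howe duality}\label{howe}

We first treat torsion-free coefficients, over a field $\F$ of characteristic
different from two. The objects $C$, $A$, $Y$ and $\Sc_m$ are defined over $\F$
as before. For $1\le i<j\le k$ put
\[
f_{ij}=\prod(t_a-t_b)\in\F[t_1,\dots,t_k],
\]
the product being over the ordered pairs $(a,b)$ with $a\ne b$ and
$\{a,b\}\ne\{i,j\}$. These polynomials have no common factor. The next lemma
should be compared with \cite[\S2]{GKMW}.

\begin{lem}\label{galois}
For each $i<j$ there are elements $a^\nu,b^\nu\in(C\ot\F[t])^{\ot k}$ such that
$\sum_\nu a^\nu\sigma(b^\nu)$ equals $f_{ij}$ for $\sigma=1$, and equals $0$ for
all other $\sigma\in S_k$.
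\end{lem}

\begin{proof}
With the product over the same pairs as above, consider
\[
\tfrac12(c_i-c_j)(c_{\sigma i}-c_j)\prod(t_{\sigma a}-t_b).
\]
The $t_a$ are central, so this expands in the form
$\sum a^\nu\sigma(b^\nu)$ with $a^\nu,b^\nu$ independent of $\sigma$. The
product vanishes unless $\sigma$ is $1$ or $(i\;j)$. The Clifford factor is $1$
in the first case and $0$ in the second.
\end{proof}

\begin{thm}\label{torsionfree}
Let $R$ be a superalgebra over $\F$ with an even element $t$ such that, for
every nonzero polynomial $g$, both left and right multiplication by $g(t)$ are
injective on $R$. Then for all $m,n,k$ the superalgebras $\Sc_m$ and $\Sc_n$ act
faithfully on $\Gamma^kY$ and are mutual centralizers.
\end{thm}

\begin{proof}
The case $k=1$ is clear, so let $k\ge2$. Put $D=\Mat_m(A)^{\ot k}$ and
$\Tr=\sum_{\sigma\in S_k}\sigma$. As a left $\F[t]$-module $Y$ is a directed
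union of free modules. So $Y^{\ot k}$ is a directed union of free
$\F[t_1,\dots,t_k]$-modules. Lemma~\ref{galois} gives
\begin{equation}\label{coordinates}
f_{ij}\,y=\sum_\nu a^\nu\Tr(b^\nu y)\qquad(y\in Y^{\ot k}\text{ or }y\in D).
\end{equation}
In particular $Y'=D\cdot\Gamma^kY$ contains every $f_{ij}Y^{\ot k}$.

Let $\phi\in\End_{\Sc_m}(\Gamma^kY)$. Suppose that $\sum_sd^sy^s=0$, with
$d^s\in D$ and $y^s\in\Gamma^kY$. Then $\sum_s\Tr(b^\nu d^s)y^s=0$ for each
$\nu$, and the coefficients here lie in $\Sc_m$. Apply $\phi$, multiply by
$a^\nu$ and sum over $\nu$. By \eqref{coordinates} we get
$f_{ij}\sum_sd^s\phi(y^s)=0$, and hence $\sum_sd^s\phi(y^s)=0$. So $\phi$ extends
to a $D$-linear map $\phi':Y'\to Y^{\ot k}$.

For $y\in Y^{\ot k}$, the elements $y_{ij}=\phi'(f_{ij}y)$ satisfy
$f_{i'j'}y_{ij}=f_{ij}y_{i'j'}$. They lie in a common free submodule, and the
$f_{ij}$ have no common factor. So there is a unique $\psi(y)$ with
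$y_{ij}=f_{ij}\psi(y)$ for all $i<j$. The map $\psi$ is
$\F[t_1,\dots,t_k]$-linear and extends $\phi'$.

Fix $l$. By Gauss's lemma, the ideal generated by the $f_{ij}$ contains a nonzero
polynomial $g$ not involving $t_l$. For $a\in\Mat_m(A)$ the element $a_l$
commutes with $g$. Since $gy\in Y'$, we have
\[
g\,\psi(a_ly)=\phi'(a_lgy)=a_l\phi'(gy)=g\,a_l\psi(y).
\]
Thus $\psi$ is $D$-linear. It is the only $D$-linear extension of $\phi$, since
two extensions agree on $f_{ij}Y^{\ot k}$. By uniqueness, $\psi$ commutes with
$S_k$.

The $D$-linear endomorphisms of $Y^{\ot k}=\Mat_{m^k\times n^k}(A^{\ot k})$ are
the right multiplications by $\Mat_n(A)^{\ot k}$. So $\phi$ is right
multiplication by a unique element of $\Sc_n$. The other half follows by
exchanging left and right.
\end{proof}

We return to the field $\C$. The following lemma carries a failure of duality to
all higher degrees.

\begin{lem}\label{propagation}
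Suppose that \eqref{half} holds in degree $k-1$, and that in degree $k$ the
centralizer of $\Sc_m$ contains an operator of finite rank outside the image of
$\Sc_n$. Then \eqref{half} fails in every degree $j\ge k$.
\end{lem}

\begin{proof}
We use the super convention. Let $\pi_j$ be the symmetrizing projection on
$Y^{\ot j}$. Identify operators on $\Gamma^jY$ with operators
$\phi=\pi_j\phi\pi_j$ on $Y^{\ot j}$. Such an operator comes from $\Sc_n$ if and
only if it lies in $\I_j$. Put $\phi^+=\pi_{j+1}(\phi\ot1)\pi_{j+1}$. This
operation preserves $q(m,R)$-invariance and maps $\I_j$ into $\I_{j+1}$. With
$s=(j\;\,j+1)$ we have $(j+1)\pi_{j+1}=\pi_j(1+js)\pi_j$. So \eqref{traces} and
$\tr1=0$ give
\[
(j+1)^2\tr(\phi^+)=2j\,\phi+j^2(\tr\phi)^+
\]
whenever $\phi=\pi_j\phi\pi_j$ and $\tr\phi$ is defined.

Let $\phi_k\notin\I_k$ be a homogeneous invariant operator of finite rank on
$\Gamma^kY$, and put $\phi_{j+1}=\phi_j^+$. The operator $\tr\phi_k$ on
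$\Gamma^{k-1}Y$ is invariant, so it lies in $\I_{k-1}$. Induction with the last
formula gives $\tr\phi_{j+1}\equiv a_j\phi_j$ modulo $\I_j$, with $a_j>0$. By
\eqref{traceI}, $\phi_{j+1}\in\I_{j+1}$ would imply $\phi_j\in\I_j$. Hence
$\phi_j\notin\I_j$ for all $j\ge k$.
\end{proof}

\begin{thm}\label{main}
{\rm(a)} Let $R$ be a finitely generated supercommutative superalgebra. The
actions of $q(m,R)$ and $q(n,R)$ on $S^k(\C^{mn|mn}\ot R)$ generate mutual
centralizers if and only if at least one of the following holds:
\begin{enumerate}
\item[(i)] $m=n$;
\item[(ii)] $k<\binom{\min(m,n)+2}{2}$;
\item[(iii)] $R$ has no nonzero finite-dimensional nilpotent ideal.
\end{enumerate}

{\rm(b)} Let $R$ be a finite-dimensional algebra and fix $m\ge1$. The actions
generate mutual centralizers for all $n$ and $k$ if and only if $R$ is
hereditary.
\end{thm}

\begin{proof}
Part (b) follows from Theorem~\ref{hereditary} and Lemma~\ref{equivalence},
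applied to $R$ and $R^{\rm op}$. For the necessity one takes $n\ge k$.

In part (a), conditions (i) and (ii) suffice by Lemma~\ref{equivalence}. Assume
(iii). Since $R$ is noetherian, it has a largest finite-dimensional ideal. This
ideal has no nonzero nilpotent elements, so it is isomorphic to $\C^a$. Thus
$R=\C^a\times R'$, where $R'$ has no nonzero finite-dimensional ideal.

Suppose that $R'\ne0$. Then $R'$ is a finite module over the finitely generated
commutative algebra $R'_{\bar0}$, and none of its associated primes
$\mathfrak p$ is maximal. Choose $t\in R'_{\bar0}$ outside the finitely many
proper subspaces $\C+\mathfrak p$. No $t-z$ with $z\in\C$ is a zero divisor on
$R'$, so Theorem~\ref{torsionfree} applies to $R'$. The duality also holds for
the semisimple algebra $\C^a$. If $Y=Y_1\oplus Y_2$ is the decomposition given
by $R=\C^a\times R'$, then
\[
\Gamma^kY=\bigoplus_i\Gamma^iY_1\ot\Gamma^{k-i}Y_2,
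\]
and the Schur superalgebras split accordingly as direct products of tensor
products. As $Y_1$ is finite-dimensional, the centralizer on each summand is the
tensor product of the centralizers. So the duality holds for $R$.

Suppose now that (i), (ii) and (iii) all fail. By symmetry let $m<n$. A nonzero
finite-dimensional nilpotent ideal contains an element $z\ne0$ annihilated by a
maximal ideal $\m$, and $z\in\m$. If $\m=\m^2$, then $\m$ would vanish in the
localization at $\m$ by Nakayama's lemma, whereas $z$ does not. So case (I) of
Proposition~\ref{obstruction} applies in degree $\kappa(m)$. In this degree
$H\in\add Q_n$, by Lemma~\ref{equivalence}. Hence some $\Sc_m$-endomorphism of
$F_mQ_n$ of finite rank does not come from $\Sc_n$. In degree $\kappa(m)-1$,
statement \eqref{half} holds. By Lemma~\ref{propagation} it fails in every
degree $k\ge\kappa(m)$.
\end{proof}

\begin{rem}
For $m\ne n$, the duality holds in all degrees over $\C[t]$ and $\C[t,t^{-1}]$.
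Over $\C[t]/(t^l)$ with $l\ge2$ it fails from degree $\kappa(\min(m,n))$ on. The
general linear case is different: for $\mathfrak{gl}(m)\ot\C[t]/(t^l)$,
Schur--Weyl duality holds in all degrees by Vust's theorem \cite{KP}.
\end{rem}

We turn to the analogues of the multiplicity-free decomposition. For $R$ as in
Theorem~\ref{main}, a simple $R$-module $L$ has finite dimension $d_L$ and gives
a surjection $q(m,R)\to q(md_L)$. In the supercommutative case $d_L=1$, and this
is evaluation at a point.

\begin{thm}\label{quotients}
Let $R$ be a finitely generated supercommutative superalgebra or a
finite-dimensional algebra. The irreducible quotients of
$S^k(\C^{mn|mn}\ot R)$ under the joint action are exactly the modules
\[
\bigotimes_L2^{-\delta(\la_L)}\,U^{\la_L}_{md_L}\ot U^{\la_L}_{nd_L},
\]
where the $\la_L$ are strict partitions with $\sum_L|\la_L|=k$ and
$l(\la_L)\le d_L\min(m,n)$. Every completely reducible quotient of finite length
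is multiplicity-free.
\end{thm}

\begin{proof}
If $R=\prod_L\End(L)$ is semisimple, then $Y=\bigoplus_L\Mat_{md_L\times nd_L}(C)$.
By Theorem~\ref{classical}, $\Gamma^kY$ is then the multiplicity-free sum of the
listed modules, as in \cite{DKMZ}. So it suffices to show that any finite set of
irreducible quotients factors through $\Gamma^k(Y/YI)$, for an ideal $I$ such
that $R/I$ is a finite-dimensional semisimple algebra.

Let $m\le n$, so that $\Gamma^kY$ is a right ideal of $\Sc_n$ generated by an
idempotent. Let $J$ be the kernel of the map from $\Sc_n$ to the corresponding
Schur superalgebra of $R/I$. The kernel of $\Gamma^kY\to\Gamma^k(Y/YI)$ is then
$(\Gamma^kY)J$. For an irreducible quotient $M$, the space $MJ$ is a submodule
for both actions. It is therefore enough to make $J$ act nilpotently on $M$.

If $R$ is a finite-dimensional algebra, take $I$ to be its radical. In the
supercommutative case, $\Gamma^kY$ is a finite module over the finitely
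generated central algebra $\Gamma^k(R_{\bar0})$. By Nakayama's lemma, a maximal
ideal $\mathfrak n$ of this algebra annihilates $M$. The primes of $R^{\ot k}$
over $\mathfrak n$ are finitely many points $(\m^1,\dots,\m^k)$, with $\m^i$
maximal in $R$. Let $I$ be the intersection of all the $\m^i$ arising from our
quotients. A power of the ideal generated by $I_1,\dots,I_k$ lies in
$\mathfrak nR^{\ot k}$. Averaging over $S_k$ shows that a power of $J$ lies in
$\mathfrak n\Sc_n$, as required.
\end{proof}

For a strict partition $\la$ of $k$, define the $q(m,R)$-module
\[
P_m^\la=(\C^{m|m}\ot R)^{\ot k}\ot_{\B_k}T_k^\la .
\]
When $R=\C$, it is zero for $l(\la)>m$.

\begin{cor}\label{decomposition}
Let $R$ be finitely generated and supercommutative, with connected spectrum and
no nonzero finite-dimensional ideal. For every $m\ge1$, the supermodules
$P_m^\la$, with $\la$ any strict partition of $k$, are nonzero, indecomposable
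and pairwise nonisomorphic. As a module over $q(m,R)\times q(n)$,
\[
S^k(\C^{mn|mn}\ot R)\cong\bigoplus_{l(\la)\le n}
2^{-\delta(\la)}P_m^\la\ot U_n^\la .
\]
\end{cor}

\begin{proof}
We have $F_mQ_n=V_m^{\ot k}\ot_{\B_k}(C^n)^{\ot k}$, with $C^n$ written as rows.
So the decomposition follows from Theorem~\ref{classical}. As in the proof of
Theorem~\ref{main}, Theorem~\ref{torsionfree} applies to $R$. Taking $n\ge k$
there shows that $F_m$ is fully faithful on $\add H$. Since
$P_m^\la=F_m(R^{\ot k}\ot T_k^\la)$, it remains to consider the $H$-supermodules
$R^{\ot k}\ot T_k^\la$. The fibre of such a module at a point $(\m,\dots,\m)$ is
the irreducible supermodule $T_k^\la$, which determines $\la$. A nonzero direct
summand is projective over $R^{\ot k}$, whose spectrum is connected, so it has a
nonzero fibre at that point. This proves indecomposability.
\end{proof}

\begin{rem}
Theorems~\ref{torsionfree} and~\ref{main} do not settle the question of
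\cite{DKMZ} for every superalgebra containing $C$. We have no criterion for
general noncommutative algebras of infinite dimension, nor for
finite-dimensional superalgebras which are neither purely even nor
supercommutative. In Theorem~\ref{main}(b) we have not determined the first
degree in which the duality fails.
\end{rem}

\end{document}
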